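# Optimal Approximate Data Reduction for Graph Coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polynomial-time preprocessing cannot shrink $n$-vertex instances of 3-Coloring to $O(n^{2-\varepsilon})$ bits, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. We determine how much can be saved if the chromatic number may be distorted by a factor $\alpha$.

First, we give a randomized reduction to $O(n\log^4 n/\alpha)$ vertices, together with an algorithm that lifts colorings back to the input graph.

Our second and main result is that the resulting bitsize $\tilde O(n^2/\alpha^2)$ has the optimal exponent for every $\alpha=n^\gamma$ with $0\le\gamma<1/2$, assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. We also rule out size $O(n^{2-\varepsilon})$ for distinguishing $q$ colors from $2^{\Omega_\varepsilon(q)}$ colors, for every large constant $q$. The underlying gap problems have obstructions of nearly linear size, so OR-compositions cannot give these bounds. We introduce a type of composition that can.

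## 1 Introduction

A graph on $n$ vertices takes $\Theta(n^2)$ bits to describe. Sparsification asks whether a polynomial-time algorithm can do substantially better while retaining the answer to a given question. For coloring, Jansen and Pieterse [17] proved that it cannot: 3-Coloring has no generalized kernel of size $O(n^{2-\varepsilon})$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

This leaves open that the obstacle is an artifact of asking for the exact answer. Lossy kernelization [20] allows the reduced instance to lose a factor $\alpha$ in solution quality. Splitting the vertices into $\alpha$ groups and keeping only the edges inside groups [4] gives size about $n^2/\alpha$. One might hope for far more. Every graph of chromatic number above $q^k$ has a subgraph with $O(n^{1+1/k}\log q)$ edges that is not $q$-colorable (Lemma 9), so sparse evidence for a large chromatic number always exists. We show that efficient preprocessing cannot exploit this evidence, and we determine the size it can reach.

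Our first result, Theorem 8, reduces any graph to $O(n\log^4n/\alpha)$ vertices while preserving its chromatic number within a factor $\alpha$. The reduced graph is a disjoint union of random induced subgraphs. Vertex sampling was used to estimate the chromatic number by Assadi, Sundaresan, and Yazdanyar [1]. We add a polynomial-time algorithm that turns separately computed colorings of the samples into a coloring of the input.

Our main result is a matching lower bound. Let $0\le\gamma<1/2$ and $\varepsilon>0$. Corollary 20 states that, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$,

> no randomized polynomial-time algorithm approximates the chromatic number within a factor $n^\gamma$ using one query of $O(n^{2-2\gamma-\varepsilon})$ bits to an arbitrary oracle.

This covers generalized kernels and approximate kernels. The optimal exponent is therefore $2-2\gamma$ over the whole range from quadratic to linear size. In particular, reaching near-linear size costs a factor $n^{1/2-o(1)}$.

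The obstacle is already present with constantly many colors. For each $\varepsilon>0$ and all large $q$, size $O(n^{2-\varepsilon})$ does not suffice to distinguish $q$ colors from $2^{\Omega_\varepsilon(q)}$ colors (Theorem 15). For $r$-uniform hypergraphs, size $O(n^{r-1-\varepsilon})$ does not suffice to distinguish $16$ colors from any larger constant (Theorem 14).

These gap problems need a new method. An OR-composition also rules out co-nondeterministic kernels [6], and such a kernel can simply guess the sparse evidence. We introduce *pointer compositions* instead. A pointer composition receives $t$ formulas, and its output has the same answer as one of them. The index of that formula is encoded in the solution of a further, small SAT instance. A short query can carry information about only a few of the formulas. Identifying those formulas then helps to refute the small instance (Theorem 11).

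**Related work.** Lower bounds on the degree of polynomial kernels go back to Dell and van Melkebeek [6], building on Fortnow and Santhanam [14]. Our proof of Theorem 11 uses the covering argument of [14] and the statistical-distance method of Drucker [7]. It also prunes the search tree of a uniquely satisfiable formula, as Fomin and Golovach [11] do for AND-compression. Like them, we use instances that ask for a solution outside a given branch. Liu and Vaikuntanathan [19] apply a related entropy argument to private information retrieval.

The work [1] studies the same gap problems in data streams. It gives the space bound $\tilde\Theta(n^2/\alpha^2)$ for dynamic streams, and lower bounds for $q$ versus $2^{\Omega(q)}$ colors in adversarial streams. Streaming lower bounds do not apply to kernels, which see the entire graph.

Whether every constraint satisfaction problem has a kernel about as small as its non-redundancy is an open question of Carbonnel [2]. We do not settle it for exact problems. Theorem 14 shows that its analogue for promise problems, with obstruction size in place of non-redundancy, fails by an arbitrarily large polynomial. Fomin et al. [12] introduced lossy protocols with several oracle calls, in the hope of beating what lossy kernels can achieve. For our gap problems, constantly many calls do beat a single call.

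## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $\log$ has base 2. The *density* of a subset $X\subseteq Y$ is $|X|/|Y|$.

### 2.1 Graphs

Graphs are finite and simple. A coloring of a graph or hypergraph is *proper* if no edge is monochromatic, and $\chi$ denotes the least number of colors in a proper coloring. The *independence ratio* of a graph is the largest density of an independent set. In the *tensor product* $G_1\times\dots\times G_k$, two tuples are adjacent if they are adjacent in every coordinate.

The next lemma uses the decomposition from Zhu's proof of the fractional Hedetniemi conjecture [23].

**Lemma 1.** *The independence ratio of a tensor product is at most the sum of the independence ratios of its factors.*

*Proof.* It suffices to treat two factors. Let $X$ be independent in $G_1\times G_2$, and let $X_u=\{v:(u,v)\in X\}$. Let $X'$ consist of the pairs $(u,v)\in X$ for which $v$ has no neighbor in $X_u$. For each $u$, the set $\{v:(u,v)\in X'\}$ is independent in $G_2$.

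For each $v$, the set $\{u:(u,v)\in X\setminus X'\}$ is independent in $G_1$. Indeed, suppose it contains an edge $uu'$, and choose a neighbor $v'\in X_u$ of $v$. Then $(u,v')$ and $(u',v)$ are adjacent members of $X$, a contradiction. Adding the two resulting density bounds proves the lemma. ∎

A *sunflower* is a family of sets whose pairwise intersections all equal the same set, its *core*. We use a variant of the Erdős–Rado lemma [8].

**Lemma 2.** *Let $R,A\ge1$. Let $\mathcal F$ be a family of sets of a common size at most $R$, any two of which share fewer than $K$ elements. If $\mathcal F$ contains no sunflower with more than $A$ members, then $|\mathcal F|\le(RA)^K$.*

*Proof.* If $K=0$ or the sets are empty, then $|\mathcal F|\le1$. Otherwise, a maximal disjoint subfamily has at most $A$ members. Its union has at most $RA$ elements and meets every member of $\mathcal F$. For each of these elements, take the members containing it, delete the element, and apply induction on $K$. ∎

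Fei, Minzer, and Wang [9] proved that for every $\delta>0$ it is NP-hard to distinguish 8-colorable graphs from graphs of independence ratio below $\delta$. We use this theorem as a black box, in the following form.

**Lemma 3.** *For every $\delta>0$ there are a polynomial $\nu$ and a polynomial-time algorithm with the following property. Given $1^s$ and a circuit $\psi$ encoded in at most $s^2$ bits, it outputs a graph $B(\psi)$ on the vertex set $V=[\nu(s)]$ such that:*

- *if $\psi$ is satisfiable, then $B(\psi)$ is 8-colorable;*
- *otherwise, $B(\psi)$ has independence ratio at most $\delta$.*

*Proof.* Apply [9] with $\delta/2$, and let $\nu(s)$ bound the number of vertices produced. If the output has $w$ vertices, replace each by $\lfloor\nu(s)/w\rfloor$ or $\lceil\nu(s)/w\rceil$ nonadjacent copies, so that the total is $\nu(s)$. This preserves colorability and at most doubles the independence ratio. ∎

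For the analysis, we fix one proper 8-coloring $c_\psi$ of $B(\psi)$ for every satisfiable $\psi$.

### 2.2 Parameterized complexity

The parameter is always the number $n$ of vertices. In **$(q,Q)$-Coloring**, the yes-instances have $\chi\le q$ and the no-instances have $\chi>Q$. Both bounds may depend on $n$.

**Definition 4 (One-query protocol).** A *one-query protocol of cost $h(n)$* is a randomized polynomial-time algorithm that makes one oracle query, of at most $h(n)$ bits. The oracle is an arbitrary function of $n$ and the query, with answers of length polynomial in $n$. After receiving the answer, the algorithm continues with access to its input and its coins. It must decide every yes-instance and every no-instance correctly with probability at least $2/3$.

A generalized kernel is the special case in which the oracle returns the decision. An $\alpha$-approximate kernel [20] for Chromatic Number gives a one-query protocol for $(q,\alpha q)$-Coloring: request an optimal solution to the reduced instance, lift it, and count the colors.

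We need three known facts. A promise problem is in $\mathsf{NP/poly}$ if nondeterministic circuits of polynomial size accept its yes-instances and reject its no-instances. This class contains the promise version of $\mathsf{AM}$.

**Lemma 5.**

(a) [15] *Given a circuit and a rational $T>0$, consider the problem of accepting if the circuit has at least $T$ satisfying inputs and rejecting if it has at most $T/2$. This problem is in $\mathsf{NP/poly}$.*

(b) [21, 13, 16] *Given two circuits that sample distributions, consider the problem of accepting if their statistical distance is at most $1/200$ and rejecting if it exceeds $1/10$. This problem is in $\mathsf{NP/poly}$.*

(c) [22] *If nondeterministic circuits of polynomial size accept all unsatisfiable formulas and reject all formulas with exactly one satisfying assignment, then $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

For (b), the inequality $1/200<(1/10)^2$ places the complementary problem in $\mathsf{SZK}\subseteq\mathsf{AM}\cap\mathsf{coAM}$.

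## 3 Approximate data reduction for Chromatic Number

In Section 3.1 we show that a coloring of a random sample lets us color half of any fixed vertex set. In Section 3.2 we repeat this with independent samples. Throughout, $G$ has $n\ge10$ vertices.

### 3.1 Extending the coloring of a sample

We use the container procedure of Kleitman and Winston [18].

**Lemma 6.** *Given $U\subseteq V(G)$, an integer $f\ge1$, and an independent set $I\subseteq U$, we can compute in polynomial time sets $F\subseteq I$ and $C\subseteq U\setminus F$ such that:*

1. *$|F|\le f$ and $I\subseteq F\cup C$;*
2. *$C$ is determined by $G$, $U$, $f$, and $F$;*
3. *greedy coloring uses at most $|C|(\ln n)/f$ colors on $G[C]$.*

*Proof.* Start with $C=U$ and $F=\emptyset$. While $C$ is nonempty, let $v$ be the first vertex of maximum degree in $G[C]$. If $\deg_{G[C]}(v)+1\le|C|(\ln n)/f$, stop. Otherwise, remove $v$ from $C$. If $v\in I$, also add $v$ to $F$ and remove its neighbors from $C$.

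Each addition to $F$ removes more than a fraction $(\ln n)/f$ of $C$. After $f$ additions we would have $|C|<ne^{-\ln n}=1$, so $|F|\le f$. A vertex of $I$ leaves $C$ only by entering $F$, which gives Property 1. Running the procedure with $F$ in place of $I$ gives the same execution, which gives Property 2. Property 3 follows from the stopping condition. ∎

**Lemma 7.** *Fix $U\subseteq V(G)$, and let $S$ contain each vertex independently with probability $p$. With probability at least $1-2/n^2$, the following holds for all $c\ge1$. From any proper $c$-coloring of $G[S]$, a polynomial-time algorithm properly colors at least half of $U$ with at most $17c(\ln^2n)/p$ colors.*

*Proof.* Let $x=p|U|/(8c\ln n)$. If $x<1$, give each vertex of $U$ its own color. Otherwise let $f=\lfloor x\rfloor$, and process the $c$ color classes in order. For each class, apply Lemma 6 to the uncolored part of $U$ and its intersection with that class. Color $C$ greedily with fresh colors, and give $F$ one more fresh color.

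The sets $C$ are disjoint and $f\ge x/2$. The number of colors is therefore at most
$$|U|(\ln n)/f+c\le17c(\ln^2n)/p.$$

The set $U'$ that remains uncolored is disjoint from $S$. For fixed $c$, it is determined by the $c$ sets $F$. Hence it belongs to a family, independent of $S$, of at most $n^{2fc}\le e^{p|U|/4}$ sets. A fixed set of size above $|U|/2$ avoids $S$ with probability at most $e^{-p|U|/2}$. So the failure probability for this $c$ is at most $e^{-p|U|/4}\le n^{-2c}$. Summing over $c$ completes the proof. ∎

### 3.2 Analysis of the reduction

**Theorem 8.** *Given $G$ and $\alpha\ge1$, a randomized polynomial-time algorithm outputs a disjoint union $G'$ of $O(\log n)$ induced subgraphs of $G$, with $O(n\log^4n/\alpha)$ vertices in total. With probability at least $2/3$,*
$$\chi(G')\le\chi(G)\le\alpha\cdot\max(1,\chi(G')).$$
*Furthermore, fix any rule that assigns a proper coloring to each induced subgraph of $G$. With probability at least $2/3$, the colorings it assigns to the parts of $G'$ can be turned in polynomial time into a proper coloring of $G$ with at most $\alpha c$ colors. Here $c\ge1$ bounds the number of colors used on any part.*

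*Proof.* Let $k=\lfloor\log n\rfloor+1$ and $p=17k(\ln^2n)/\alpha$. If $p\ge1$, output $G$. Otherwise draw independent samples $S_1,\dots,S_k$ at rate $p$, and output the disjoint union of the graphs $G[S_i]$. If it has more than $10kpn$ vertices, output the empty graph instead. By Markov's inequality, this happens with probability at most $1/10$.

To color $G$, apply Lemma 7 to $S_1,\dots,S_k$ in turn, each time with fresh colors and with $U$ the set of uncolored vertices. At step $i$, the set $U$ depends only on $S_1,\dots,S_{i-1}$, so the lemma applies. All steps succeed except with probability $2k/n^2$. In that case no vertex remains, and at most $17kc(\ln^2n)/p=\alpha c$ colors are used. The total failure probability is at most $1/10+2k/n^2\le1/3$.

The bound on $\chi(G)$ follows by taking a rule that assigns optimal colorings. ∎

## 4 Sparsification lower bounds for approximate coloring

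Section 4.1 explains why OR-compositions do not suffice, and Section 4.2 develops their replacement. We apply it to constantly many colors in Section 4.3, and prove the tight trade-off in Section 4.4.

### 4.1 Sparse obstructions

The following is Clarkson's sampling argument [3]. It was applied to graph coloring in [1].

**Lemma 9.** *Let $q\ge2$. Every $r$-uniform hypergraph with $\chi>q^k$ has a subhypergraph with $\chi>q$ and $O(n^{1+(r-1)/k}\log q)$ edges.*

*Proof.* Let $u=n^{(r-1)/k}$ and $m=\lceil2un\ln q\rceil$, and let $E_0$ be the edge set. In round $i$, draw $m$ edges independently and uniformly from $E_{i-1}$. If $|E_{i-1}|\le m$, take all of $E_{i-1}$ instead. If the sample is not $q$-colorable, we are done. Otherwise choose a proper $q$-coloring of the sample, and let $E_i$ consist of the edges of $E_{i-1}$ that it leaves monochromatic.

A fixed coloring that leaves more than a fraction $1/u$ of $E_{i-1}$ monochromatic is proper on the sample with probability at most $q^{-2n}$. By a union bound, $|E_i|\le|E_{i-1}|/u$ with probability at least $1-q^{-n}$. If this holds in each round, then $|E_{k-1}|\le nu\le m$, and so $E_k=\emptyset$. The product of the $k$ colorings is then a proper $q^k$-coloring, a contradiction. ∎

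This proof solves $(q,q^k)$-Coloring with $k$ adaptive queries of $\tilde O(n^{1+(r-1)/k})$ bits. Guessing the subhypergraph gives a co-nondeterministic protocol of the same cost. By [6], an OR-composition establishing any larger exponent would therefore itself imply $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

### 4.2 Pointer compositions

A *pointer* is a circuit $\Pi$ that, on input $w$, outputs an accept bit and an index in $[t]$. It *points to $j$* if it accepts at least one input and outputs $j$ on every accepted input.

**Definition 10 (Pointer composition).** Let $t=t(s)$ and $n=n(s)$ be polynomially bounded, with $t$ a power of two. A *pointer composition* into a gap problem is a family of circuits of size polynomial in $s$ with the following behavior for all large $s$. The input consists of a pointer $\Pi$ and formulas $z_1,\dots,z_t$, each encoded in at most $s$ bits. The output is an instance on $n$ vertices. If $\Pi$ points to $j$, then the output is a yes-instance if $z_j$ is satisfiable, and a no-instance otherwise.

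**Theorem 11.** *Suppose a gap problem has a pointer composition and a one-query protocol of cost $h$, where $h(n(s))+1=o(t(s))$. Then $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

*Proof.* By running constantly many copies in parallel, we may assume that the protocol errs with probability at most $1/100$. Let $\lambda$ be large and $s=\lambda^3$. Write $t=t(s)$ and $h=h(n(s))$. Let $\mathcal U$ be the set of unsatisfiable formulas of length at most $\lambda$.

A *refuter* is a nondeterministic circuit that accepts $\mathcal U$ and rejects every formula of length at most $\lambda$ with exactly one satisfying assignment. By Lemma 5(c), it suffices to construct a refuter of size polynomial in $\lambda$.

All pointers below have at most $s$ bits. For a pointer $\Pi$ and a nonempty set $Z\subseteq\mathcal U$, consider the following experiment: draw $z_1,\dots,z_t$ independently and uniformly from $Z$, apply the composition, and run the protocol. Define:

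- $D(\Pi,Z)$, the distribution of the query;
- $D(\Pi,Z,j,z)$, its distribution when $z_j$ is instead fixed to the formula $z$;
- $\Delta(\Pi,Z,j,z)$, the statistical distance between these two distributions.

Let $k=2s+4$, and let $N$ be the power of two with $20tk\le N<40tk$. Call a set $Z\subseteq\mathcal U$ of size $N$ *revealing* if, whenever a pointer $\Pi$ points to an index $j$, fewer than $N/2$ formulas $z\in Z$ satisfy $\Delta(\Pi,Z,j,z)\le1/10$.

**Claim 12.** *If a revealing set exists, then there is a refuter of polynomial size.*

*Proof.* Hard-wire a revealing set $Z$. For an arbitrary pointer $\Pi$, call an index $j$ *quiet* if at least $N/2$ formulas $z\in Z$ satisfy $\Delta(\Pi,Z,j,z)\le1/200$. Applying Lemma 5(b) to $N/2$ guessed formulas gives a nondeterministic test for pairs $(\Pi,j)$. The test accepts if $j$ is quiet. Since $Z$ is revealing, it rejects if $\Pi$ points to $j$.

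We show that almost all indices are quiet, for every $\Pi$. Let $\mu$ denote the query. Since the formulas $z_j$ are independent, the mutual informations satisfy
$$\sum_{j=1}^t I(\mu;z_j)\le H(\mu)\le h+1.$$
By Pinsker's inequality, $I(\mu;z_j)\ge2\,\mathbb E_{z\in Z}\,\Delta(\Pi,Z,j,z)^2$. This is at least $1/40000$ if $j$ is not quiet. Hence at most $40000(h+1)<t/2$ indices are not quiet.

Now let $\varphi$ be the input formula. The refuter maintains a list of distinct prefixes of assignments, all of the same length, starting with the empty prefix. For each variable, it extends every prefix in both ways. It then repeats the following step while the list has at least $t$ members.

> Guess an $\mathbb F_2$-linear map $g$ from prefixes to $\mathbb F_2^{\log t}\cong[t]$, and guess a prefix $u$ in the list. Let $\Pi$ accept the satisfying assignments of $\varphi$ and output the value of $g$ on their prefix. Run the test on $(\Pi,g(u))$. If it accepts, delete $u$. Otherwise reject.

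This pointer takes $O(\lambda\log^2\lambda)\le s$ bits. At the end, the refuter accepts if no assignment in the list satisfies $\varphi$. It performs at most $\lambda t$ deletions.

Some guess always allows a deletion. Among $t$ distinct prefixes, a random $g$ has fewer than $t/2$ colliding pairs in expectation. So some $g$ takes more than $t/2$ values on the list, and one of these values is quiet for the corresponding $\Pi$. Hence every unsatisfiable $\varphi$ is accepted.

Suppose $\varphi$ has exactly one satisfying assignment, with current prefix $u$. Then $\Pi$ points to $g(u)$ for every $g$, so $u$ is never deleted. Hence $\varphi$ is rejected. ⌟

**Claim 13.** *If no revealing set exists, then there is a refuter of polynomial size.*

*Proof.* Consider pairs $(\Pi,Z')$ in which $\Pi$ points to some $j$ and $Z'\subseteq\mathcal U$ has size $N-k$. Such a pair *covers* $z\in\mathcal U$ if $\Delta(\Pi,Z',j,z)\le1/5$.

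*Few pairs cover almost all of $\mathcal U$.* Let $W\subseteq\mathcal U$ with $|W|\ge2N$. Choose a uniformly random $N$-subset $Z\subseteq W$, and a uniformly random $k$-subset $Z''\subseteq Z$. Put $Z'=Z\setminus Z''$.

Since $Z$ is not revealing, there is a pointer $\Pi$, pointing to some $j$, such that at least half of the formulas $z\in Z$ have $\Delta(\Pi,Z,j,z)\le1/10$. Replacing $Z$ by $Z'$ changes each of the two distributions by at most $tk/N\le1/20$. Thus $(\Pi,Z')$ covers all these formulas. In expectation $Z''$ contains at least $k/2$ of them. So with probability at least $1/3$, some pair $(\Pi,Z')$ covers at least $k/4$ members of $Z''$.

Suppose every pair $(\Pi,Z')$ with $Z'\subseteq W$ covered at most a fraction $1/100$ of $W\setminus Z'$. Given $Z'$, the set $Z''$ is a uniformly random $k$-subset of $W\setminus Z'$. A union bound over pointers would then bound the same probability by
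$$2^{s+1}\cdot2^k\cdot100^{-k/4}=2^{s+1}(2/5)^{s+2}<1/3,$$
a contradiction. So some pair covers at least $|W|/200$ members of $W$. Repeating this on the uncovered formulas gives $O(\lambda)$ pairs that cover all but at most $2N$ members of $\mathcal U$.

*Each pair yields a test for unsatisfiability.* Fix a pair $(\Pi,Z')$, with $\Pi$ pointing to $j$, and let $D=D(\Pi,Z')$. For a formula $z$ of length at most $\lambda$, run the experiment for $Z'$ with $z_j=z$. Let $E_z(\mu)$ be the probability that the query is $\mu$ and the protocol answers no.

If $z$ is satisfiable, then $\sum_\mu E_z(\mu)\le1/100$. Therefore
$$\Pr_{\mu\sim D}\,[E_z(\mu)>D(\mu)/4]\le4/100.$$
If $z\in\mathcal U$ is covered, then $\sum_\mu\max(0,D(\mu)-E_z(\mu))\le1/5+1/100<1/4$. Therefore
$$\Pr_{\mu\sim D}\,[E_z(\mu)\ge D(\mu)/2]\ge1/2.$$
By Hoeffding's inequality and a union bound, there are queries $\mu_1,\dots,\mu_m$ in the support of $D$, with $m=O(\lambda)$, that estimate both probabilities within $1/10$ for every $z$. Hard-wire the pair, the index $j$, these queries, their probabilities under $D$, and the oracle's answers to them.

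Up to a known normalization, $E_z(\mu_i)$ now counts the satisfying inputs of a circuit that can be computed from $z$. Its inputs are the other $t-1$ formulas and the coins of the protocol. Lemma 5(a) thus gives a test that accepts if $E_z(\mu_i)\ge D(\mu_i)/2$ and rejects if $E_z(\mu_i)\le D(\mu_i)/4$. Accept $z$ if at least $m/4$ of these tests accept. This accepts every covered formula and rejects every satisfiable one.

The refuter is the disjunction of the tests for the $O(\lambda)$ pairs and a table of the remaining members of $\mathcal U$. ⌟

For every large $\lambda$, one of the two claims applies. This proves the theorem. ∎

### 4.3 A constant number of colors

In each construction below, the indices are polynomials over a field $\mathbb F$ of size $2^b$, where $b=O(\log s)$. We use circuits that run $\Pi$ on their input, and accept if $\Pi$ accepts and its output index satisfies a simple condition. For large $s$ these circuits take at most $s^2$ bits, so Lemma 3 applies. The size of its vertex set $V$ does not depend on the constant hidden in $b=O(\log s)$.

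We start with hypergraphs, where the construction is simplest.

**Theorem 14.** *Let $r\ge3$, $Q\ge16$, and $\varepsilon>0$ be constants. Then $(16,Q)$-Coloring of $r$-uniform hypergraphs has no one-query protocol of cost $O(n^{r-1-\varepsilon})$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

*Proof.* Apply Lemma 3 with $\delta=1/(3Q)$. Fix $T\subseteq\mathbb F$ of size $Qr$. The indices are the $t=2^{b(r-1)}$ polynomials of degree below $r-1$. For $(\tau,y)\in T\times\mathbb F$, let $\psi(\tau,y)$ accept the inputs that $\Pi$ accepts with an index $j$ satisfying $j(\tau)\ne y$.

For each $(\tau,y)$, create a copy of $V^2$, called a *cloud*. The cloud *lies on* $j$ if $j(\tau)=y$. For every index $j$ and every sequence of $r-1$ distinct clouds on $j$, the first being $(\tau,y)$, add all edges consisting of:

- two vertices of the first cloud that are adjacent in $B(z_j)\times B(\psi(\tau,y))$;
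- one arbitrary vertex from each of the other clouds.

Let $\Pi$ point to $j^*$. Then $\psi(\tau,y)$ is satisfiable exactly when its cloud does not lie on $j^*$.

Suppose $z_{j^*}$ is satisfiable. Color each cloud off $j^*$ by applying $c_{\psi(\tau,y)}$ to the second coordinate. With eight other colors, color each cloud on $j^*$ by applying $c_{z_{j^*}}$ to the first coordinate. An edge whose first cloud is off $j^*$ has two colors in that cloud. An edge whose clouds all lie on $j^*$ was created for $j=j^*$, since $r-1$ values determine the polynomial. It too has two colors in its first cloud. Every other edge uses both palettes.

Suppose $z_{j^*}$ is unsatisfiable, and consider any $Q$-coloring. By Lemma 1, each of the $Qr$ clouds on $j^*$ contains two vertices of equal color that are adjacent in $B(z_{j^*})\times B(\psi(\tau,y))$. In at least $r-1$ of these clouds the color is the same, which gives a monochromatic edge.

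We have $n=Qr\,2^b|V|^2$. Taking $b=\lceil C\log s\rceil$ with $C$ large gives $n^{r-1-\varepsilon}=o(t)$, and Theorem 11 applies. ∎

In a graph, the two endpoints of an edge must determine its index. Each vertex will therefore specify slightly more than half of the index.

**Theorem 15.** *For every $\varepsilon>0$ there is $c>0$ such that, for every sufficiently large constant $q$, the graph problem $(q,2^{cq})$-Coloring has no one-query protocol of cost $O(n^{2-\varepsilon})$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

*Proof.* Assume $\varepsilon<1$. Set
$$M=\lceil4^{4/\varepsilon}\rceil,\qquad m=\lfloor(q/8-1)/M\rfloor,\qquad \kappa=\lceil\varepsilon m/4\rceil.$$
Take $q$ large enough that $\kappa\le\varepsilon m/2$. A word in $[M]^m$ agrees in at least $\kappa$ positions with at most $2^mM^{m-\kappa}\le M^m/2^m$ words. We can therefore greedily choose a set $T$ of $L=2^m$ words, any two of which agree in fewer than $\kappa$ positions. Apply Lemma 3 with $\delta=1/((m+1)L^2)$.

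Choose distinct elements $\xi_{i,\sigma}\in\mathbb F$ for $(i,\sigma)\in[m]\times[M]$. The indices are the polynomials of degree below $2m-\kappa$. Let $\psi(i,\sigma,y)$ accept the inputs that $\Pi$ accepts with an index $j$ satisfying $j(\xi_{i,\sigma})\ne y$.

The vertices are the triples $(\tau,y,x)\in T\times\mathbb F^m\times V^{\{0,\dots,m\}}$. Such a vertex *lies on* $j$ if $j(\xi_{i,\tau_i})=y_i$ for all $i\in[m]$. Two vertices with different words prescribe values at more than $2m-\kappa$ points, so they lie on at most one common index. Connect $(\tau,y,x)$ and $(\tau',y',x')$ if:

1. $\tau\ne\tau'$, and both vertices lie on some index $j$;
2. $x_0x'_0$ is an edge of $B(z_j)$;
3. $x_ix'_i$ is an edge of $B(\psi(i,\tau_i,y_i))$ for every $i$ with $\tau_i=\tau'_i$.

In Condition 3 we have $y_i=y'_i$ by Condition 1, so adjacency is symmetric. Let $\Pi$ point to $j^*$.

Suppose $z_{j^*}$ is satisfiable. A vertex off $j^*$ has a position $i$ for which $\psi=\psi(i,\tau_i,y_i)$ is satisfiable. Give it the color $(i,\tau_i,c_\psi(x_i))$. Give a vertex on $j^*$ the color $c_{z_{j^*}}(x_0)$, from a separate palette. Conditions 3 and 2, respectively, show that this coloring is proper. It uses at most $8(mM+1)\le q$ colors.

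Suppose $z_{j^*}$ is unsatisfiable. Let $X$ be an independent set among the $L|V|^{m+1}$ vertices on $j^*$. Let $X_\tau$ be the set of tuples $x$ that occur in $X$ with word $\tau$. For $\tau\ne\tau'$, project $X_\tau\cap X_{\tau'}$ onto coordinate $0$ and the positions where the two words agree. The projection is independent in a tensor product of at most $m+1$ graphs, each coming from an unsatisfiable circuit. By Lemma 1, $X_\tau\cap X_{\tau'}$ has density at most $(m+1)\delta$. Hence
$$|X|\le\Big|\bigcup_\tau X_\tau\Big|+\sum_{\tau\ne\tau'}|X_\tau\cap X_{\tau'}|\le2|V|^{m+1}.$$
So $\chi\ge L/2=2^{m-1}$, which exceeds $2^{cq}$ for $c=1/(16M)$ and large $q$.

Finally, $n=L\,2^{bm}|V|^{m+1}$ and $t\ge2^{bm(2-\varepsilon/2)}$. Taking $b=\lceil C\log s\rceil$ with $C$ large gives $n^{2-\varepsilon}=o(t)$, and Theorem 11 applies. ∎

### 4.4 The tight trade-off

To match Theorem 8, we must place about $n^2/L^2$ formulas on sets of $L$ vertices, and one of these sets must be able to force nearly $L$ colors. We use the lines of an affine plane, restricted to $L$ columns.

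A point off the selected line needs a reason to be cheaply colorable. We express this reason as a disjunction of $O(\log n)$ *terms*. Each term is a conjunction of constantly many NP statements, and each statement depends on only a short block of the point's name. Many points on a line therefore share statements. An error-correcting code ensures that any two points can conflict over only constantly many terms. We amplify the gap of Lemma 3 by a sampled graph product, as Feige and Kilian [10] do, following Berman and Schnitger [5].

**Theorem 16.** *Let $0<\gamma\le1/2$ and $0<\varepsilon<\gamma/2$. The graph problem $(n^\varepsilon,n^{\gamma-\varepsilon})$-Coloring has no one-query protocol of cost $o(n^{2-2\gamma})$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

*Proof.* We give a pointer composition with $t\ge n^{2-2\gamma}$. Fix the constants
$$K=\lceil3/\varepsilon\rceil,\qquad P=\lceil4K^2/\varepsilon\rceil,\qquad\delta=8^{-PK}/K,$$
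and apply Lemma 3 with this $\delta$. For a constant $C$ to be chosen at the end, let
$$b=P\lceil C\log s\rceil,\qquad L=\lfloor2^{b\gamma/(1-\gamma)}\rfloor,\qquad\ell=\lceil(\log L)/(3PK)\rceil.$$
Then $L\le2^b$, and
$$(K\delta)^\ell\le1/L,\qquad 8^{P\ell}\le8^PL^{1/K}.\tag{1}$$
The graph $G$ is constructed as follows.

1. Fix $T\subseteq\mathbb F$ of size $L$. The vertices are the points $(\tau,y)\in T\times\mathbb F$. The indices are the pairs $j=(j_0,j_1)\in\mathbb F^2$, viewed as lines $y=j_0+j_1\tau$. Two points with different first coordinates lie on exactly one line. Since $n=L2^b\le2^{b/(1-\gamma)}$, we have $t=2^{2b}\ge n^{2-2\gamma}$ and $L\ge n^\gamma/2$.

2. Write a point $v=(\tau,y)$ as a vector in $\mathbb F_2^{2b}$, and cut it into blocks $v[1],\dots,v[P]$ of $2b/P$ bits each. For each line $j$, the map $e_j(v)=y+j_0+j_1\tau$ is affine over $\mathbb F_2$. It can therefore be written as
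$$e_j(v)=\sum_{p=1}^P e_{j,p}(v[p]),$$
where $e_{j,p}$ is the linear part restricted to block $p$, with $j_0$ added when $p=1$.

3. A *term* is a pair $\omega=(i,\beta)$, where $i\in[b]$ and $\beta\in\mathbb F_2^P$ has odd weight. Let $\Omega$ be the set of terms, and let $R=|\Omega|=b2^{P-1}$. For $p\in[P]$ and a block value $u$, let $\psi(\omega,p,u)$ accept the inputs that $\Pi$ accepts with an index $j$ for which bit $i$ of $e_{j,p}(u)$ equals $\beta_p$.

4. Let $M$ be the least power of two with $M\ge\max(R,L^{1/K})$. Assign to each $\tau\in T$ a word $\sigma_\tau\in[M]^\Omega$, such that any two words agree in fewer than $K$ positions. Evaluating distinct polynomials of degree below $K$ at $R$ points of $\mathbb F_M$ gives such words.

5. For $\tau\in T$, $h\in[\ell]$, and $\omega\in\Omega\cup\{0\}$, fix an element $x_{\tau,h}(\omega)\in V$ as given by Claim 17 below.

6. Consider points $v=(\tau,y)$ and $v'=(\tau',y')$ with $\tau\ne\tau'$, and let $j$ be the line through them. Connect them if there is an $h\in[\ell]$ for which both of the following hold.

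   (a) The elements $x_{\tau,h}(0)$ and $x_{\tau',h}(0)$ are adjacent in $B(z_j)$.

   (b) For every term $\omega$ with $\sigma_\tau(\omega)=\sigma_{\tau'}(\omega)$, there is a $p\in[P]$ such that $v[p]=v'[p]$ and the elements $x_{\tau,h}(\omega)$ and $x_{\tau',h}(\omega)$ are adjacent in $B(\psi(\omega,p,v[p]))$.

Let $a=\ell|V|^K+R+1$.

**Claim 17.** *The elements in Step 5 can be chosen with the following property. Let $Y\subseteq\Omega$ with $|Y|<K$, and let $I_1,\dots,I_\ell\subseteq V^{Y\cup\{0\}}$ each have density at most $K\delta$. Then at most $a$ elements $\tau\in T$ satisfy $x_{\tau,h}|_{Y\cup\{0\}}\in I_h$ for all $h\in[\ell]$.*

*Proof.* Choose all elements independently and uniformly. Fix $Y,I_1,\dots,I_\ell$. By (1), each $\tau$ satisfies the condition with probability at most $1/L$, independently of the others. More than $a$ of them do so with probability at most
$$\binom L{a+1}L^{-(a+1)}\le\frac1{(a+1)!}\le2^{-a}.$$
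There are at most $2^R\cdot2^{\ell|V|^K}=2^{a-1}$ choices of $Y,I_1,\dots,I_\ell$, so a union bound proves the claim. ⌟

These elements do not depend on $\Pi$ or on the formulas, so they can be hard-wired. The construction is thus computed by circuits of polynomial size.

Let $\Pi$ point to $j^*$. Say that a term $\omega=(i,\beta)$ *holds at* $v$ if $\psi(\omega,p,v[p])$ is satisfiable for all $p\in[P]$. This means that $\beta$ lists the $i$th bits of the $P$ summands of $e_{j^*}(v)$. Since terms have odd weight, some term holds at $v$ exactly when some bit of $e_{j^*}(v)$ is $1$. Therefore
$$\text{some term holds at }v\iff v\text{ does not lie on }j^*.\tag{2}$$

**Claim 18.** *If $z_{j^*}$ is satisfiable, then $\chi(G)\le n^\varepsilon$ for large $s$.*

*Proof.* For a point $v=(\tau,y)$ off $j^*$, use (2) to choose a term $\omega$ that holds at $v$. Give $v$ the color
$$\Big(\omega,\ \sigma_\tau(\omega),\ \big(c_{\psi(\omega,p,v[p])}(x_{\tau,h}(\omega))\big)_{h\in[\ell],\,p\in[P]}\Big).$$
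Suppose two adjacent points have colors that agree in the first two components. Then Condition (b) applies to their common term $\omega$. It gives $h$ and $p$ for which both points use the same graph $B(\psi(\omega,p,v[p]))$, at adjacent vertices. So their colors differ in entry $(h,p)$.

Give a point $(\tau,y)$ on $j^*$ the color $(c_{z_{j^*}}(x_{\tau,h}(0)))_{h\in[\ell]}$, from a separate palette. The line through two such points is $j^*$. If they are adjacent, Condition (a) shows that their colors differ.

We have $R=O(\log n)$ and, for large $s$, $M\le2n^{1/K}$. By (1), the number of colors is at most
$$RM\,8^{P\ell}+8^\ell=O(n^{2/K}\log n),$$
which is at most $n^\varepsilon$ for large $s$. ⌟

**Claim 19.** *Let $A=a\,(P\,2^{2b/P})^K$. If $z_{j^*}$ is unsatisfiable, then every independent set of points on $j^*$ has size at most $(RA)^K$.*

*Proof.* Suppose $X$ is a larger independent set on $j^*$. Its points have distinct first coordinates. Represent a point $(\tau,y)\in X$ by the set $\{(\omega,\sigma_\tau(\omega)):\omega\in\Omega\}$. These sets have size $R$, and any two share fewer than $K$ elements. By Lemma 2, more than $A$ of them form a sunflower. So there is a set $Y\subseteq\Omega$ with $|Y|<K$ such that the words of any two of these points agree exactly on $Y$.

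By (2), no term holds at any of these points. For each such point $v$ and each $\omega\in Y$, choose $p$ such that $\psi(\omega,p,v[p])$ is unsatisfiable, and record the pair $(p,v[p])$. There are at most $(P\,2^{2b/P})^K$ possible records. Hence a set $X'$ of more than $a$ points has a common record $(p_\omega,u_\omega)_{\omega\in Y}$.

Consider the tensor product
$$H=B(z_{j^*})\times\prod_{\omega\in Y}B(\psi(\omega,p_\omega,u_\omega)).$$
It has at most $K$ factors, all coming from unsatisfiable circuits. By Lemma 1, its independence ratio is at most $K\delta$.

For $h\in[\ell]$, let $I_h=\{x_{\tau,h}|_{Y\cup\{0\}}:(\tau,y)\in X'\}$. Suppose two members of $I_h$ were adjacent in $H$. They would come from distinct points of $X'$, and these points would satisfy Conditions (a) and (b) for this $h$, using block $p_\omega$ for the term $\omega$. This is impossible, because $X$ is independent. So each $I_h$ is independent in $H$ and has density at most $K\delta$. Claim 17 now gives $|X'|\le a$, a contradiction. ⌟

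It remains to choose $C$. By the choice of $P$,
$$(RA)^K=(RaP^K)^K\cdot2^{2bK^2/P}\le(RaP^K)^K\cdot n^{\varepsilon/2}.$$
For any fixed $C$ we have $R,\ell\le s$ once $s$ is large, and $|V|$ is a polynomial in $s$ that does not depend on $C$. Hence $(RaP^K)^K\le s^{C_0}$ for large $s$, with $C_0$ independent of $C$. Take $C=3C_0/\varepsilon$. Since $n\ge2^b\ge s^C$, we get $s^{C_0}\le n^{\varepsilon/3}$.

The line $j^*$ contains $L$ points. If $z_{j^*}$ is unsatisfiable, Claim 19 therefore gives
$$\chi(G)\ge\frac{L}{(RA)^K}\ge\tfrac12\,n^{\gamma-5\varepsilon/6}>n^{\gamma-\varepsilon}$$
for large $s$. Together with Claim 18, this shows that the construction is a pointer composition with $t\ge n^{2-2\gamma}$. Theorem 11 completes the proof. ∎

**Corollary 20.** *Let $0\le\gamma<1/2$. A randomized polynomial-time algorithm can color every graph $G$ with at most $n^\gamma\chi(G)$ colors, using one oracle query of $O(n^{2-2\gamma}\log^8n)$ bits.*

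*Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, there is no $\varepsilon>0$ for which one query of $O(n^{2-2\gamma-\varepsilon})$ bits suffices, even to estimate $\chi(G)$ within a factor $n^\gamma$. In particular, Chromatic Number has no $n^\gamma$-approximate kernel of that bitsize.*

*Proof.* For the upper bound, send the adjacency matrices of the parts given by Theorem 8. The oracle returns the lexicographically first optimal coloring of each part.

For the lower bound, choose $0<\eta<\varepsilon/6$ such that $\gamma'=\gamma+3\eta\le1/2$. An estimate between $\chi(G)$ and $n^\gamma\chi(G)$ decides $(n^\eta,n^{\gamma'-\eta})$-Coloring. Since $n^{2-2\gamma-\varepsilon}=o(n^{2-2\gamma'})$, Theorem 16 applies. ∎

## 5 Conclusion

Assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, the optimal size exponent for preserving the chromatic number within a factor $n^\gamma$ is $2-2\gamma$, for all $0\le\gamma<1/2$. Pointer compositions also show that, for promise problems, small obstructions and cheap multi-round protocols do not imply small kernels.

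Several cases remain open. Our lower bound does not determine the exponent for $\gamma>1/2$. Theorem 15 needs a large constant $q$, so it says nothing about 3-colorable graphs. The lifting step of Theorem 8 requires the parts to be colored separately, whereas an approximate kernel in the strict sense of [20] must lift an arbitrary solution. Our lower bound covers both notions, but we do not know whether it can be attained under the strict one, or deterministically.

Finally, our constructions use the promise: when $\Pi$ outputs several indices, the resulting graph may fall inside the gap. Whether kernel size and non-redundancy can differ for an exact constraint satisfaction problem remains open.
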